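# Coalitional Influence for Every Budget and without Strict Positiveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia reduced the semi-random likelihood that a coalition with budget $B$ can influence an $n$-voter election to the *PMV-instability problem*. His solution requires the adversary's set $\Pi$ of vote distributions to be strictly positive, and it leaves out the budgets near a critical value. We remove both restrictions. For an arbitrary $\Pi$, every budget and every contamination rate, we characterize the likelihood by a deterministic optimization problem whose dimension does not depend on $n$. For strictly positive $\Pi$ we obtain one closed formula, which covers the critical budget.

Without strict positiveness, new rates appear. At a fixed budget, the exponents $r$ in the polynomial case $\Theta(n^{-r})$ are the half-integers for strictly positive $\Pi$. We show that they are exactly the non-negative dyadic rationals for finite $\Pi$ and exactly the non-negative rationals for semialgebraic $\Pi$, while a general closed $\Pi$ need not have an exponent. As an application, we give four distributions under which Borda is coalitionally manipulable with likelihood $\Theta(\min\{B/n^{1/4},1\})$.

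## 1 Introduction

A small group of voters rarely changes the outcome of a large election, and a long line of work asks how rarely. The usual answer is that $B$ out of $n$ voters succeed with probability of order $\min\{B/\sqrt n,1\}$, because vote totals fluctuate by about $\sqrt n$.

Xia [14] proved a very general form of this answer. In his model, one adversary assigns each voter a distribution from a set $\Pi$, the votes are drawn independently, and a second adversary alters up to $\psi n$ of them. For $\psi=0$ and $q$ possible votes, his main theorem states that the likelihood of an unstable histogram is

$$0,\qquad \exp(-\Theta(n)),\qquad\text{or}\qquad \Theta\!\left(\frac{\min\{B+1,\sqrt n\}^{d_\infty-d_0}}{(\sqrt n)^{q-d_0}}\right),$$

where $d_0$ and $d_\infty$ are dimensions of two cones. His second theorem treats fixed $\psi>0$ and $B=O(\sqrt n)$.

Xia points out two restrictions on the scope of the main theorem. It says nothing when $B/n$ is close to a positive critical value $B_{\mathrm{CH}(\Pi)}$. It also requires $\Pi$ to be *strictly positive*: every distribution in $\Pi$ gives every ranking probability at least some $\epsilon>0$. This excludes any electorate in which some type of voter never casts some ranking. We therefore ask:

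> **How likely is coalitional influence when the budget, the contamination rate and the distributions are all unrestricted?**

The difficulty is that, without positiveness, the adversary controls the order of magnitude of the variances as well as the mean. It may then be optimal to use groups of voters of very different sizes.

### 1.1 Our Contributions

**A characterization for arbitrary $\Pi$.** Theorem 1 expresses the semi-random likelihood of any set of histograms through its largest density in a family of explicit polytopes. Theorem 2 applies this to the PMV-instability problem for all $B$ and $\psi$. It also extends the zero/exponential/polynomial trichotomy to every $\Pi$, with the polynomial case determined up to a constant factor.

**The critical budget.** For strictly positive $\Pi$, Theorem 3 gives one formula for all $B$ and $\psi$. It contains Theorems 1 and 2 of [14] and the ranges that they leave open.

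**The possible rates.** Theorem 4 gives power laws for semialgebraic $\Pi$, and a piecewise monomial description, uniform in $(n,B,\psi)$, for finite $\Pi$. Theorem 5 determines which polynomial rates occur for fixed $B$ and $\psi$.

| Class of $\Pi$ | Exponents $r\ge0$ with likelihood $\Theta(n^{-r})$ |
|---|---|
| strictly positive [13, 14] | the half-integers |
| finite | exactly the dyadic rationals |
| semialgebraic | exactly the rationals |
| closed | all reals, and there may be no exponent |

**Applications.** The results apply to coalitional manipulation and margin of victory under all integer generalized scoring rules. Theorem 6 shows that a new rate already occurs under Borda with four alternatives.

## 2 Preliminaries

Let $\Delta$ be the simplex of distributions over $[q]$, let $\emptyset\neq\Pi\subseteq\Delta$, and let $\mathcal N_n=n\Delta\cap\mathbb Z^q$. For $\vec\pi\in\Delta^n$, the *Poisson multinomial variable* (PMV) $X_{\vec\pi}\in\mathcal N_n$ is the histogram of independent votes with distributions $\pi_1,\dots,\pi_n$. We write $|\cdot|$ for the $L_\infty$ norm of a vector, $\mathrm{CH}$ for the convex hull, and $z(S)=\sum_{a\in S}z_a$. The *semi-random likelihood* of $\mathcal U\subseteq\mathcal N_n$ is

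$$L(\mathcal U)=\sup\nolimits_{\vec\pi\in\Pi^n}\Pr(X_{\vec\pi}\in\mathcal U).$$

The probability is affine in each $\pi_j$, so $L$ is unchanged if $\Pi$ is replaced by its closure or its convex hull. We therefore take $\Pi$ to be closed.

**The PMV-instability problem [14].** An *instability setting* consists of:

- a source polyhedron $\{\mathbf A_Sx\le\mathbf b_S\}$ and a target polyhedron $\{\mathbf A_Tx\le \mathbf b_T\}$, with integer matrices;
- a matrix $\mathbf O$ whose rows are the vote operations;
- a positive real cost vector $\vec c$.

We take $\mathbf O$ to be rational, as the proofs and all applications in [14] do. For a parameter vector $p=(p_0,n,B,\Psi)\ge0$, consider the following system in $(y,x,o,\kappa)$:

$$\begin{gathered}x,y\in n\Delta,\qquad \mathbf A_Sx\le p_0\mathbf b_S,\qquad \mathbf A_T(x+o\mathbf O)\le p_0\mathbf b_T,\\ o\ge0,\qquad \vec c\cdot o\le B,\qquad -\kappa\le y-x\le\kappa,\qquad \kappa\cdot\vec1\le2\Psi .\end{gathered}\tag{1}$$

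Here $y$ is the sampled histogram and $x$ is the contaminated one. Let $P(p)$ be the set of $y$-parts of the real solutions. The set $\{(p,y):y\in P(p)\}$ is a polyhedral cone, and in particular it is closed.

Given $n$, $B\ge0$ and $\psi\in[0,1]$, let $\mathcal U$ be the set of $y$-parts of the *integer* solutions at $p=(1,n,B,\psi n)$, and let $P=P(1,n,B,\psi n)$. The problem is to estimate $L=L(\mathcal U)$.

If an outcome $a$ has probability zero throughout $\Pi$, we add $y_a=0$ to (1) and delete this coordinate of $y$. None of the arguments below is affected. We may thus assume that $\mathrm{CH}(\Pi)$ contains a distribution $\pi^\circ$ of full support. Then $L=0$ if $\mathcal U=\emptyset$, and $L\ge\exp(-O(n))$ otherwise.

**Conventions.** Constants may depend on $\Pi$ and the setting, but not on $n$, $B$, $\psi$ or the parameter $t$ below. The letter $C$ denotes a large constant that may change from line to line. A quantity is $\Theta(M)\exp(-\Theta(E))$ if it lies between $C^{-1}M\exp(-CE)$ and $CM\exp(-E/C)$.

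## 3 The Likelihood of an Arbitrary Event

**Intuitions.** For a pair $e=\{a,b\}\subseteq[q]$, put $w_e=\sum_j\pi_j(a)\pi_j(b)$. The covariance matrix of $X_{\vec\pi}$ is the Laplacian of the complete graph with these weights. Randomness therefore moves about $\sqrt{w_e}$ votes between $a$ and $b$. At a price of $\exp(-O(t))$ in probability it moves $\sqrt{tw_e}$ votes, and at the same price the adversary can correct $t$ further votes.

**Notation.** For $e=\{a,b\}$ with $a<b$, let $\chi_e$ be the $a$-th unit vector minus the $b$-th. For $t\geq1$ define

$$Z_t(w)=\Big\{\sum\nolimits_e z_e\chi_e:\ |z_e|\le\sqrt{t(w_e+t)}\Big\},\qquad N(w)=\max_T\prod_{e\in T}\sqrt{1+w_e},$$

where $T$ ranges over the spanning trees on $[q]$. Let

$$\Gamma=\mathrm{CH}\big\{\big(\pi,(\pi(a)\pi(b))_{a<b}\big):\pi\in\Pi\big\}.$$

For every $\vec\pi\in\Pi^n$, the mean $\mu=\sum_j\pi_j$ and the weights $w$ satisfy $(\mu,w)\in n\Gamma$.

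**Theorem 1 (Arbitrary events).** *For every $\Pi$ there is a constant $C$ such that, for every $n$ and every $\mathcal U\subseteq\mathcal N_n$,*

$$\sup_{t\ge1}\exp(-Ct)F(t)\ \le\ L(\mathcal U)\ \le\ C\sup_{t\ge1}\exp(-t/C)F(t),\tag{2}$$

*where*

$$F(t)=\sup_{(\mu,w)\in n\Gamma}\frac{\#\big(\mathcal U\cap(\mu+Z_t(w))\big)}{N(w)} .$$

**Proof sketch.** A Fourier estimate along a maximum spanning tree gives the upper bound. A matching pointwise lower bound fails for a given $\vec\pi$, since points close to the mean can be impossible. It becomes true after each $\pi_j$ is mixed with a suitable voter-dependent amount of $\pi^\circ$, and this mixing is available to the adversary. The full proof is in Appendix A. ∎

## 4 Solving the PMV-Instability Problem

The full proofs for this section are in Appendix B.

### 4.1 Arbitrary $\Pi$

For a non-empty polytope $Q\subseteq\mathbb R^q$, let

$$\ell_i(Q)=\max\{y_i-y_i':\ y,y'\in Q,\ y_l=y'_l\text{ for all }l<i\},\qquad \mathrm{size}(Q)=\prod_{i=1}^q(1+\ell_i(Q)),$$

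and let $\mathrm{size}(\emptyset)=0$. Each $\ell_i$ is the value of a linear program. Define

$$\Phi(t)=\sup_{(\mu,w)\in n\Gamma}\frac{\mathrm{size}\big(P\cap(\mu+Z_t(w))\big)}{N(w)} .$$

This quantity involves neither probabilities nor integrality constraints.

**Theorem 2 (PMV-instability, arbitrary $\Pi$).** *Fix any $\Pi$ and any instability setting.*

*(i) For all $n,B,\psi$ with $\mathcal U\neq\emptyset$, the bounds (2) hold with $\Phi$ in place of $F$.*

*(ii) Fix $\beta\ge0$ and $\psi_0\in[0,1]$, and let $K=P(0,1,\beta,\psi_0)$. There are constants $c_0>0$ and $t_0\ge1$ such that, for large $n$ and uniformly over $\beta\le B/n\le\beta+c_0$ and $\psi_0\le\psi\le\psi_0+c_0$,*

$$L=\begin{cases}0&\text{if }\mathcal U=\emptyset,\\ \exp(-\Theta(n))&\text{if }\mathcal U\ne\emptyset\text{ and }\mathrm{CH}(\Pi)\cap K=\emptyset,\\ \Theta(\Phi(t_0))&\text{otherwise.}\end{cases}$$

*In the last case $L=\Omega(n^{-(q-1)/2})$. The constants in (ii) may depend on $\beta$ and $\psi_0$.*

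### 4.2 Strictly Positive $\Pi$

Let $K_\beta=P(0,1,\beta,0)$. This is the part of the set $\mathcal C_\beta$ of [14] that lies in $\Delta$. Let $K_\infty=\bigcup_\beta K_\beta$, which is the polytope obtained by dropping the budget constraint. If $K_\infty=\emptyset$, then $\mathcal U=\emptyset$ for all large $n$. Otherwise define

$$\beta_*=\min\{\beta:K_\beta\neq\emptyset\},\qquad d_*=1+\dim K_{\beta_*},\qquad d^*=1+\dim K_\infty .$$

Given $n,B,\psi$, put

$$\tau=(B-\beta_*n)^+,\qquad \delta(\pi)=\Big(\min_{x\in K_{\beta_*+\tau/n}}\tfrac12|\pi-x|_1-\psi\Big)^+ .$$

**Theorem 3 (Every budget and contamination rate).** *Let $\Pi$ be strictly positive and $K_\infty\neq\emptyset$. For all $n,B,\psi$ with $\mathcal U\ne\emptyset$,*

$$L=\Theta\!\left(\min\Big\{\frac{1+\tau+\psi n}{\sqrt n},1\Big\}^{d^*-d_*}\min\Big\{\frac{1+\psi n}{\sqrt n},1\Big\}^{q-d^*}\right)\exp\big(-\Theta(n\delta^2)\big),\tag{3}$$

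*where $\delta=\min_{\pi\in\mathrm{CH}(\Pi)}\delta(\pi)$. The same formula holds for each individual $\vec\pi\in\Pi^n$ with $\delta=\delta(\frac1n\sum_j\pi_j)$, and for the infimum over $\Pi^n$ with $\delta=\max_{\pi\in\mathrm{CH}(\Pi)}\delta(\pi)$.*

**The critical budget.** Let $\psi=0$. The threshold $B_{\mathrm{CH}(\Pi)}$ of [14] is the least $\beta$ for which $K_\beta$ meets $\mathrm{CH}(\Pi)$. Formula (3) shows that the transition there is of one of two kinds.

- If $B_{\mathrm{CH}(\Pi)}=\beta_*$, the transition happens above the threshold. The likelihood grows like $(1+\tau)^{d^*-d_*}$ until $\tau=\sqrt n$.
- If $B_{\mathrm{CH}(\Pi)}>\beta_*$, the likelihood has its full order at the threshold, and it decays below it. For finite $\Pi$, $\delta$ is piecewise linear in $B/n$, so the decay is $\exp(-\Theta((B_{\mathrm{CH}(\Pi)}n-B)^2/n))$.

### 4.3 Semialgebraic and Finite $\Pi$

A set is *semialgebraic* if it is a Boolean combination of finitely many polynomial inequalities, and a function is semialgebraic if its graph is. An example is $B(n)=\beta n+\gamma n^{\alpha}$ with rational $\alpha$. A *dyadic rational* is a number $k/2^j$ with integers $k$ and $j$.

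**Theorem 4 (Power laws).** *Fix an instability setting.*

*(i) Fix a semialgebraic $\Pi$ and semialgebraic functions $B(n)$ and $\psi(n)$. As $n\to\infty$ through the values with $\mathcal U\neq\emptyset$, either $L=\Theta(n^{-r})$ for a rational $r$, or $L=\exp(-\Theta(n^a))$ for a rational $a\in(0,1]$.*

*(ii) Let $\Pi$ be finite. The triples $(n,B,\psi)$ can be divided into finitely many regions with the following property. On each region there are at most four non-negative affine functions $\tau_l$ of $(n,B,\psi n)$ such that, whenever $\mathcal U\neq\emptyset$,*

$$L=\sum_{\nu=1}^{I}\Theta(M_\nu)\exp(-\Theta(E_\nu)).$$

*Here $M_\nu$ and $E_\nu\ge1$ are monomials in the numbers $1+\tau_l$ that depend only on the region. The exponents in $M_\nu$ are dyadic rationals, and those in $E_\nu$ are rational. The regions are defined by affine inequalities and by inequalities between such monomials.*

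**Proof sketch.** In (i), $\Phi$ is a semialgebraic function of $(n,t)$. In (ii), taking logarithms turns $\Phi$ into a maximum of linear programs. Their constraints compare one variable with another, with half of another, or with a parameter. The halving comes from passing from a variance to a standard deviation, and it produces the dyadic exponents. ∎

**Theorem 5 (The possible exponents).** *Fix $B$ and $\psi$, and consider the third case of Theorem 2(ii). Then $L=\Theta(n^{-r})$, where $r$ is rational if $\Pi$ is semialgebraic and dyadic if $\Pi$ is finite. Conversely, already for $B=\psi=0$:*

- *every dyadic $r\ge0$ occurs for some setting and some finite $\Pi$;*
- *every rational $r\ge0$ occurs for some semialgebraic $\Pi$, and every real $r\geq0$ for some closed $\Pi$;*
- *for some closed $\Pi$, the ratio $\log L/\log n$ is bounded but has no limit.*

**Uses and limitations.** As in [14], the constants may depend badly on $q$, and those inside $\exp(-\Theta(\cdot))$ are not determined. For this reason the two sides of (2) need not be within a constant factor of each other in general. They are in the polynomial cases of Theorems 2(ii) and 4(i).

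## 5 Applications: Semi-Random Coalitional Influence

Now let $[q]$ index the rankings of $m$ alternatives. *Margin of victory* (MoV) is the event that at most $B$ voters can change the winner by changing their votes. *Coalitional manipulation* (CM) further requires that all of them prefer the new winner.

An *integer generalized scoring rule* chooses the winner from the signs of finitely many integer linear forms of the histogram. For such a rule, CM and MoV are finite unions of instability events [14, Lemma 1]. Indeed, for each pair of sign patterns with different winners, take the non-negative parts of the two cells as source and target, writing strict inequalities with right-hand side $-1$. The operations are the permitted changes of one vote.

The likelihood of a finite union is within a constant factor of the largest likelihood of a member. Hence Theorems 2–4 characterize CM and MoV for all these rules and all $\Pi$.

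For many common rules, including Borda, [14, Theorem 3] gives the rate $\Theta(\min\{B/\sqrt n,1\})$ whenever $\Pi$ is strictly positive and $\mathrm{CH}(\Pi)$ contains the uniform distribution $\pi_{\mathrm{uni}}$. Without positiveness, a different power of $n$ can appear. Let $m=4$ and define three distributions:

- $\pi^1$ is uniform on $\{3\succ1\succ2\succ4,\ \ 4\succ1\succ2\succ3\}$;
- $\pi^2$ is uniform on $\{3\succ2\succ1\succ4,\ \ 4\succ2\succ1\succ3\}$;
- $\pi^3$ is uniform on the four rankings that put $1$ and $2$ above $3$ and $4$.

**Theorem 6 (Borda).** *Let $\Pi=\{\pi^1,\pi^2,\pi^3,\pi_{\mathrm{uni}}\}$ and $\psi=0$. Under Borda with lexicographic tie-breaking, for all large $n$ and all $B\ge1$, the semi-random likelihoods of CM and of MoV are both*

$$\Theta\big(\min\{B/n^{1/4},1\}\big).$$

**Proof sketch.** About $\sqrt n$ voters of type $\pi^3$ lift alternatives $1$ and $2$ above the fluctuations of $3$ and $4$. Only these voters randomize the race between $1$ and $2$, so its margin has order $n^{1/4}$. Appendix C gives the details and shows that no other choice does better. ∎

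## 6 Related Work and Discussions

**Semi-random social choice.** The model with $\psi=0$ is from [12]. The case of a fixed polyhedron was solved in [13], and the PMV-instability problem is from [14]. All three papers assume strict positiveness. Flanigan, Halpern and Psomas [6] question this assumption. For Mallows noise and particular rules, they prove bounds that are not parameterized by the minimum probability.

**Phase transitions.** Pritchard and Wilson [10] and Mossel, Procaccia and Rácz [9] study coalitions of size $\Theta(\sqrt n)$ under i.i.d. votes. Durand [5] locates phase transitions of CM in a parameter of the vote distribution, with no bound on the size of the coalition. Theorem 3 concerns the transition in the budget, including the one at $B=\Theta(n)$.

**Technical novelty.** Several tools come from earlier work.

- The Laplacian form of the covariance is used in [3], and Fourier bounds for PMVs in [3, 4].
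- Lemma 2 extracts fair coins from the votes, in the spirit of McDonald [8].
- Rounding a linear relaxation with the proximity theorem of Cook et al. [2] follows [14].
- The subdivision of the parameter space and the passage to logarithms in Theorem 4(ii) are standard in parametric programming and tropical geometry.
- Repeated square roots also give the exponents $2^{-j}$ in Sturm's error bounds [11].

The new steps are the mixing argument of Lemma 3, which replaces strict positiveness, and the analysis of the adversary's joint choice of means and variances.

## 7 Summary and Future Work

We have characterized the max-semi-random likelihood of instability for all sets of distributions, budgets and contamination rates, and we have determined which polynomial rates occur. Three questions remain. **The minimizing adversary** is treated here only under strict positiveness. **The constants**, and in particular their dependence on $m$, are unknown. **Natural rules:** which dyadic exponents occur for CM under a given rule such as Borda or STV?

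## A Materials for Section 3

### A.1 Local Estimates

Fix $t\ge1$ and any $\vec\pi\in\Delta^n$, with mean $\mu$ and weights $w$. Write $X=X_{\vec\pi}$, $Z_t=Z_t(w)$ and $N=N(w)$. Let $T$ be a maximum-weight spanning tree, so that $N=\prod_{e\in T}\sqrt{1+w_e}$.

For $e\in T$, let $S_e$ be the component of $T-e$ that contains the smaller endpoint of $e$. Every $z$ with $z\cdot\vec1=0$ satisfies

$$z=\sum\nolimits_{e\in T}z(S_e)\chi_e.\tag{4}$$

By the maximality of $T$, every pair that crosses $S_e$ has weight at most $w_e$. The variance of $X(S_e)$ is the total weight of these pairs. Hence

$$\operatorname{Var}X(S_e)\le q^2w_e,\qquad |z(S_e)|\le q^2\sqrt{t(w_e+t)}\quad\text{for } z\in Z_t.\tag{5}$$

**Lemma 1.** *For every $x\in\mathcal N_n$, $\Pr(X=x)\le C/N$. If $x\notin\mu+Z_t$, then $\Pr(X=x)\le C\exp(-t/(4q^2))/N$.*

*Proof.* For $\xi\in[0,2\pi)^q$,

$$\Big|\sum_a\pi_j(a)\exp(i\xi_a)\Big|^2=1-2\sum_{a<b}\pi_j(a)\pi_j(b)\big(1-\cos(\xi_a-\xi_b)\big).$$

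So the characteristic function of $X$ has modulus at most $\prod_{e=\{a,b\}\in T}\exp(-w_e(1-\cos(\xi_a-\xi_b)))$. For uniform $\xi$, the differences along the edges of a tree are independent and uniform modulo $2\pi$. The factor for $e$ has mean $O((1+w_e)^{-1/2})$. Fourier inversion gives the first claim.

If $x-\mu\notin Z_t$, then by (4) there are $e\in T$ and $S\in\{S_e,[q]\setminus S_e\}$ with $h:=x(S)-\mu(S)>\sqrt{t(w_e+t)}$. Put $\theta=\frac1{2q^2}\sqrt{t/(w_e+t)}\le1$. Let $X'$ be the PMV obtained by multiplying each $\pi_j$ by $\exp(\theta)$ on $S$ and normalizing. Using $\exp(u)\le1+u+u^2$ for $|u|\le1$, we get

$$\Pr(X=x)=\mathbb E\big[\exp(\theta(X(S)-\mu(S)))\big]\exp(-\theta h)\Pr(X'=x)\le\exp\big(\theta^2\operatorname{Var}X(S)-\theta h\big)\Pr(X'=x).$$

By (5), the exponent is at most $-t/(4q^2)$. The weights of $X'$ are at least $\exp(-2)w$, so the first claim gives $\Pr(X'=x)\le C/N$. ∎

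**Lemma 2.** *For every $x\in\mu+Z_t$, $\ \Pr(|X-x|\le Ct)\ge\exp(-Ct)/N$.*

*Proof.* Generate vote $j$ by drawing two independent samples from $\pi_j$ and choosing one of them with a fair coin. For $e\in T$, let $n_e$ count the voters whose two samples form the pair $e$. Then $\mathbb En_e=2w_e$ and $\operatorname{Var}n_e\le2w_e$.

Condition on all samples, and on the coins of the voters who are not counted by any $n_e$. Let $M$ be the conditional mean of $X$. Then

$$X=M+\sum\nolimits_{e\in T}(\zeta_e-n_e/2)\chi_e,$$

where the $\zeta_e\sim\mathrm{Bin}(n_e,1/2)$ are conditionally independent.

We have $\operatorname{Var}M(S_e)\le\operatorname{Var}X(S_e)$. By (5) and Chebyshev's inequality, with probability at least $1/2$ both $|M(S_e)-\mu(S_e)|$ and $|n_e-2w_e|$ are at most $C\sqrt{w_e}$ for all $e\in T$. On this event, (4) and (5) give $x-M=\sum_{e\in T}z_e\chi_e$ with $|z_e|\le C\sqrt{t(w_e+t)}$.

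It remains to obtain $|\zeta_e-n_e/2-z_e|=O(t)$ for each $e\in T$. Let $C_1$ be a sufficiently large constant. If $w_e\le C_1t$, this holds automatically, because $n_e$ and $z_e$ are $O(t)$. Otherwise $w_e\le n_e\le3w_e$, $|z_e|+1\le n_e/4$ and $z_e^2/n_e=O(t)$. Stirling's formula then gives

$$\Pr(\zeta_e=\lfloor n_e/2+z_e\rfloor)\ge\exp(-Ct)/\sqrt{1+w_e}.$$

Multiplying over $e\in T$ proves the lemma. ∎

**Lemma 3.** *Fix a distribution $\pi^\circ$ of full support. There are $\lambda_j\in[0,1/2]$ with $\sum_j\lambda_j\le qt$ such that the distributions $\pi'_j=(1-\lambda_j)\pi_j+\lambda_j\pi^\circ$ satisfy*

$$\Pr(X_{\vec\pi'}=x)\ge\exp(-Ct)/N\qquad\text{for every }x\in\mathcal N_n\cap(\mu+Z_t).$$

*Proof.* Put $\eta_a=t/(\mu_a+2t)$ and $\lambda_j=\sum_a\eta_a\pi_j(a)$. These satisfy the stated bounds. Consider two random words in $([q]\cup\{*\})^n$, each with independent letters.

- In the first, letter $j$ is drawn from $\pi_j$, and a letter $a$ is then replaced by $*$ with probability $\eta_a$.
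- In the second, letter $j$ is $*$ with probability $\lambda_j$, and is otherwise drawn from $\pi_j$.

In both experiments, letter $j$ is $*$ with probability $\lambda_j$. Hence every word is at least $\prod_j(1-\lambda_j)\ge\exp(-2qt)$ times as likely in the second experiment as in the first. Filling the stars of the second word independently from $\pi^\circ$ produces a sample from $\vec\pi'$.

Fix $x$. Call a word *good* if it has at most $C_2t$ stars, for a large constant $C_2$, and each letter $a$ occurs at most $x_a$ times. A good word is filled to the histogram $x$ with probability at least $(\min_a\pi^\circ(a))^{C_2t}$. It therefore suffices to show that the first word is good with probability at least $\exp(-Ct)/N$.

Let $y$ be the histogram of the first word before replacement. By Lemma 2, $|y-x|\le Ct$ with probability at least $\exp(-Ct)/N$. Condition on such a $y$. The word is good if, for every $a$, exactly $k_a=(y_a-x_a)^+$ letters $a$ are replaced.

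Since $w_e\le\mu_a$ for $e\ni a$, we have

$$|y_a-\mu_a|\le q\sqrt{t(\mu_a+t)}+Ct\le\mu_a/2+C't.$$

Thus $y_a+t=\Theta(\mu_a+t)$, and so $y_a\eta_a=\Theta(\min\{y_a,t\})$. Also $k_a\le\min\{y_a,Ct\}$, because $x_a\ge0$. Therefore

$$\binom{y_a}{k_a}\eta_a^{k_a}(1-\eta_a)^{y_a-k_a}\ge\Big(\frac{y_a\eta_a}{k_a}\Big)^{k_a}\exp(-2y_a\eta_a)\ge\exp(-Ct),$$

where the power is read as $1$ if $k_a=0$. Multiplying over $a$ completes the proof. ∎

### A.2 Proof of Theorem 1

For the upper bound, fix $\vec\pi\in\Pi^n$. By Lemma 1, the points of $\mathcal U$ in $\mu+Z_1$ contribute at most $CF(1)$. For each integer $t\ge2$, those in $\mu+(Z_t\setminus Z_{t-1})$ contribute at most $C\exp(-(t-1)/(4q^2))F(t)$. The sum is at most $C\sup_t\exp(-t/(8q^2))F(t)$.

For the lower bound, fix $t$ and $(\mu,w)\in n\Gamma$. By Carathéodory's theorem, $(\mu,w)/n$ is a convex combination of boundedly many generators of $\Gamma$. Round the coefficients to multiples of $1/n$ that sum to $1$. This gives $\vec\pi\in\Pi^n$ whose mean and weights $(\mu',w')$ are within $O(1)$ of $(\mu,w)$. Hence $\mu+Z_t(w)\subseteq\mu'+Z_{Ct}(w')$ and $N(w')=\Theta(N(w))$.

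Apply Lemma 3 with $Ct$ in place of $t$. It gives $\vec\pi'\in\mathrm{CH}(\Pi)^n$ under which every point of $\mathcal U\cap(\mu+Z_t(w))$ has probability at least $\exp(-C't)/N(w)$. Finally, $\Pr(X_{\vec\pi'}\in\mathcal U)\le L(\mathcal U)$, because $\Pi$ and $\mathrm{CH}(\Pi)$ give the same likelihood. ∎

## B Materials for Section 4

### B.1 Polyhedral Tools

We use Hoffman's bound [7]. For every real matrix $\mathbf A$ there is a constant $C$ with the following property: if $\mathbf Az\le b$ and the system $\mathbf Az'\le b'$ is feasible, then it has a solution $z'$ with $|z-z'|\le C|b-b'|$. In particular, non-empty sets $P(p)$ and $P(p')$ are within Hausdorff distance $O(|p-p'|)$.

**Lemma 4.** *If $\mathcal U\neq\emptyset$, then every point of $P$ is within $O(1)$ of a point of $\mathcal U$.*

*Proof.* We adapt the argument of [2] to allow irrational costs. Write (1) as $\mathbf Az\le b$, with $\mathbf A$ rational, together with the budget row $\mathrm{cost}(z)\le B$. Let $z$ be a real solution and $z^0$ an integer one.

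Consider the cone of vectors $g$ with $\mathbf A_ig\ge0$ for the rows where $\mathbf A_i(z-z^0)\ge0$, and $\mathbf A_ig\le0$ for the other rows. It is one of finitely many rational cones, and we fix integer generators $g_k$ for each of them. Write $z-z^0=\sum_k\lambda_kg_k$ with $\lambda_k\ge0$. Every $z'=z^0+\sum_k\lambda'_kg_k$ with $0\le\lambda_k'\le\lambda_k$ satisfies $\mathbf Az'\le b$.

Take $\lambda'_k=\lfloor\lambda_k\rfloor$ if $\mathrm{cost}(g_k)\le0$, and $\lambda'_k=(\lfloor\lambda_k\rfloor-C_1)^+$ otherwise, where $C_1$ is a large integer constant. If all coefficients of the second kind vanish, then $\mathrm{cost}(z')\le\mathrm{cost}(z^0)$. Otherwise one of them has dropped by at least $C_1$. This outweighs the rounding of the coefficients of the first kind, so $\mathrm{cost}(z')\le\mathrm{cost}(z)$. In both cases $z'$ is an integer solution within $O(1)$ of $z$. ∎

**Lemma 5.** *If $\mathcal U\ne\emptyset$, then $F(t)\le\Phi(t)\le CF(Ct)$.*

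*Proof.* Let $Q=P\cap(\mu+Z_t(w))$ be non-empty. Once the first $i-1$ coordinates of a point of $Q$ are fixed, its $i$-th coordinate takes at most $1+\ell_i(Q)$ integer values. This gives the first inequality.

For the second, choose segments $[y^i,y^i+z^i]\subseteq Q$ with $z^i_l=0$ for $l<i$ and $z^i_i=\ell_i(Q)$. For a large constant $C_1$, consider the points

$$\frac1q\sum\nolimits_i(y^i+s_iz^i)\in Q,\qquad s_i\in[0,1],\quad s_i\ell_i(Q)\in qC_1\mathbb Z,$$

with $s_i=0$ if $\ell_i(Q)=0$. There are $\Omega(\mathrm{size}(Q))$ choices of $(s_i)$. Two choices that first differ at index $i$ give points whose $i$-th coordinates differ by at least $C_1$. Lemma 4 therefore rounds them to distinct points of $\mathcal U$, all of which lie in $\mu+Z_{Ct}(w)$. ∎

We also record that $\Phi$ is non-decreasing, and that

$$\Phi(t)=0\quad\text{or}\quad(1+n)^{-(q-1)/2}\le\Phi(t)\le(1+n)^q.\tag{6}$$

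### B.2 Proof of Theorem 2

Part (i) follows from Theorem 1 and Lemma 5.

For (ii), assume $\mathcal U\neq\emptyset$. Let $G=\{(\mu^0,w^0)\in\Gamma:\mu^0\in K\}$, and define the open set

$$G^+=\bigcup_{(\mu^0,w^0)\in G}\{(\mu,w):w_e>w^0_e/2\text{ whenever }w_e^0>0\}\ \supseteq\ G .$$

We claim that for small $c_0$ the following holds throughout the stated range of $B$ and $\psi$: if $1\le t\le c_0n$, $(\mu,w)\in n\Gamma$, and $P$ meets $\mu+Z_t(w)$, then $(\mu,w)/n\in G^+$.

Otherwise, take counterexamples with $c_0\to0$. Then $p/n\to(0,1,\beta,\psi_0)$ and $Z_t(w)/n$ shrinks to the origin. Since $\Gamma$ is compact and the graph of $P(\cdot)$ is closed, $(\mu,w)/n$ has a limit point in $G\setminus G^+$. This is impossible.

If $\mathrm{CH}(\Pi)\cap K=\emptyset$, then $G^+=\emptyset$, so $\Phi(t)=0$ for $t\le c_0n$. By (i) and (6), $L\le\exp(-\Omega(n))$. The matching lower bound was noted in Section 2.

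Now suppose $G\neq\emptyset$. Every $(\mu^0,w^0)\in G$ has $n\mu^0\in P(0,n,B,\psi n)$, because $B\ge\beta n$ and $\psi\ge\psi_0$. By Hoffman's bound, some $y^0\in P$ is within $O(1)$ of $n\mu^0$. In particular, $\Phi(t_0)>0$ for a large constant $t_0$.

Let $t\le c_0n$ and $(\mu,w)\in n\Gamma$, with $Q=P\cap(\mu+Z_t(w))\neq\emptyset$. By the claim, we can choose $(\mu^0,w^0)\in G$ with $nw^0\le2w$. Put

$$(\mu',w')=(1-1/t)\,n(\mu^0,w^0)+(\mu,w)/t\in n\Gamma .$$

Then $w/t\le w'\le2w$, so $Z_t(w)/t\subseteq Z_1(w')$ and $N(w')\le2^qN(w)$. The map $y\mapsto(1-1/t)y^0+y/t$ therefore sends $Q$ into $P\cap(\mu'+Z_{t_0}(w'))$, and it divides the size by at most $t^q$. Hence

$$\Phi(t)\le(2t)^q\,\Phi(t_0)\qquad\text{for }t\le c_0n.$$

By (6), the values $t>c_0n$ contribute $O(\Phi(t_0))$ to the upper bound in (i). Thus $L=\Theta(\Phi(t_0))$, and (6) gives $L=\Omega(n^{-(q-1)/2})$. ∎

### B.3 Proof of Theorem 3

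If $\mathcal U\ne\emptyset$ for arbitrarily large $n$, then any limit point of the corresponding vectors $x/n$ lies in $K_\infty$. This justifies the remark before the theorem. Now assume that $K_\infty$ and $\mathcal U$ are non-empty, and write $\Psi=\psi n$ and $\beta=\beta_*+\tau/n$.

**Step 1: point probabilities.** Let all $\pi_j(a)\ge\epsilon$. Then $\epsilon^2n\le w_e\le n$. For $x\in\mathcal N_n$, the least $t\ge1$ with $x\in\mu+Z_t(w)$ is therefore $\Theta(1+|x-\mu|^2/n)$.

In Lemma 3 we have $\pi'_j\le(1+\lambda_j/\epsilon)\pi_j$. So probabilities under $\vec\pi'$ exceed those under $\vec\pi$ by a factor of at most $\exp(qt/\epsilon)$. Lemmas 1 and 3 now give

$$\Pr(X_{\vec\pi}=x)=\Theta(n^{-(q-1)/2})\exp(-\Theta(|x-\mu|^2/n)).\tag{7}$$

**Step 2: the shape of $\mathcal U$.** Apply Hoffman's bound to (1) without its budget row. It turns a solution with $p_0=1$ into a solution with $p_0=0$ and cost at most $B+O(1)$. Thus $\beta_*n\le B+O(1)$, and so $|\beta n-B|=O(1)$. By Hoffman's bound and Lemma 4, $\mathcal U$ is within Hausdorff distance $O(1)$ of the convex set

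$$R=P(0,n,\beta n,\Psi)=\{y\in n\Delta:|y-x|_1\le2\Psi\text{ for some }x\in nK_\beta\}.$$

The $L_1$ distance from $\mu$ to $R$ is $2n\,\delta(\mu/n)$.

**Step 3: counting.** Let $E_*\subseteq E^*\subseteq E$ be the linear spaces parallel to $K_{\beta_*}$, $K_\infty$ and $\Delta$. Put

$$W=(\sqrt n)^{d_*-1}\min\{1+\tau+\Psi,\sqrt n\}^{d^*-d_*}\min\{1+\Psi,\sqrt n\}^{q-d^*}.$$

Every point of $R$ is within $O(\tau+\Psi)$ of $nK_{\beta_*}$, by Hoffman's bound, and within $O(\Psi)$ of $nK_\infty$. Use an orthonormal basis adapted to $E_*\subseteq E^*\subseteq E$. For $\rho\ge1$, the part of $\mathcal U$ in a ball of radius $\rho\sqrt n$ then lies in a box in a translate of $E$, with all sides at least $1$ and with volume $O(\rho^qW)$. So *every such ball contains $O(\rho^qW)$ points of $\mathcal U$.*

Conversely, *every $y_0\in R$ has $\Omega(W)$ points of $\mathcal U$ within distance $O(\sqrt n)$.* To see this, we find three balls in $R$. Each has radius $\Omega(h)$ and lies within $O(h)$ of $y_0$, for the value of $h$ given below.

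- *Parallel to $E_*$, with $h=n$.* Take a ball in $nK_{\beta_*}$.
- *Parallel to $E$, with $h=\Psi$.* Take a ball in $(1-\psi)x_0+\psi n\Delta$, where $x_0\in nK_\beta$ and $|y_0-x_0|_1\le2\Psi$.
- *Parallel to $E^*$, with $h=\min\{\tau,n\}+\Psi$.* If $\min\{\tau,n\}\le\Psi$, take a section of the previous ball. Otherwise, fix a constant $\bar\beta>\beta_*$ with $K_{\bar\beta}=K_\infty$, which exists because $K_\infty$ is a polytope. Let $\lambda=\min\{1,\tau/((\bar\beta-\beta_*)n)\}$, and let $x_1\in nK_{\beta_*}$ be nearest to $y_0$. Take a ball in $(1-\lambda)x_1+\lambda nK_\infty\subseteq nK_\beta$.

Contract each ball towards $y_0$ by the factor $\min\{1,\sqrt n/h\}$, and take the Minkowski average of the three. The result lies in $R$, is within $O(\sqrt n)$ of $y_0$, and contains a box for which $\prod(1+\text{side length})=\Omega(W)$. A grid of large constant spacing in this box rounds to distinct points of $\mathcal U$, as required.

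**Step 4: summation.** For the lower bound, sum (7) over the $\Omega(W)$ points found around the point of $R$ nearest to $\mu$.

For the upper bound, split the exponent in (7) into two halves. By Step 2, one half contributes a factor $O(\exp(-n\,\delta(\mu/n)^2/C))$ on all of $\mathcal U$. The other half sums to $O(W)$ over shells of width $\sqrt n$ around $\mu$.

Since $Wn^{-(q-1)/2}$ is the prefactor in (3), this proves (3) for each $\vec\pi$. Every point of $\mathrm{CH}(\Pi)$ is within $O(1/n)$ of an attainable $\mu/n$, and such a shift changes $n\delta^2$ by $O(1)$. The claims about the supremum and the infimum follow. ∎

### B.4 Proof of Theorem 4(i)

We use the following standard facts [1].

- A function defined by a first-order formula over semialgebraic data is semialgebraic.
- A positive semialgebraic function of one variable $n$ is asymptotic to a constant times a rational power of $n$.
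- A semialgebraic function of two variables satisfies a non-zero polynomial equation, and it is continuous outside the zero set of a non-zero polynomial.

By Carathéodory's theorem, $\Gamma$ is semialgebraic. Hence $\Phi=\Phi(n,t)$ is semialgebraic in the real variables $n,t\ge1$. We may assume that $P\neq\emptyset$ for all large $n$, since otherwise $P=\emptyset$ for all large $n$. Then

$$D(n)=\inf\{t\ge1:\Phi(n,t)>0\}$$

lies in $[1,n]$, so $D(n)=\Theta(n^a)$ for a rational $a\in[0,1]$. If $a>0$, Theorem 2(i) and (6) give $L=\exp(-\Theta(n^a))$.

Suppose $a=0$. Let $\sum_{i,j}g_{ij}(t)n^i\Phi^j=0$ be a non-zero polynomial equation, and let $\Phi$ be continuous outside the zeros of $H(n,t)=\sum_ih_i(t)n^i$. For large $t$, every non-zero $g_{ij}$ and $h_i$ has absolute value between $t^{-C}$ and $t^C$.

Consider the connected set $\Lambda=\{(n,t):t_1\le t\le n^\eta\}$, with $t_1$ large and $\eta>0$ small. On $\Lambda$ we have $\Phi>0$. Moreover, the leading term of $H$ in $n$ dominates there, so $\Phi$ is continuous on $\Lambda$.

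At each point of $\Lambda$, the two largest terms of the polynomial equation are within a constant factor of each other in absolute value. They cannot have the same $j$, since that would force $n\le t^{O(1)}$. Hence

$$t^{-C'}n^{-r}\le\Phi(n,t)\le t^{C'}n^{-r}\tag{8}$$

for one of finitely many rationals $r$, where $C'$ does not depend on $\eta$. For small $\eta$, these intervals are disjoint for different $r$. By continuity and connectedness, a single $r$ works on all of $\Lambda$.

Now apply Theorem 2(i). The value $t=t_1$ gives $L=\Omega(n^{-r})$. Using (8) and monotonicity for $t\le n^\eta$, and (6) for larger $t$, gives $L=O(n^{-r})$. ∎

### B.5 Proof of Theorem 4(ii)

**Step 1: a polyhedral cone.** For $\sigma\geq0$, write $Z[\sigma]=\{\sum_ez_e\chi_e:|z_e|\le\sigma_e\}$. Let $\mathcal K(p)$ be the set of vectors $z=(w,\sigma,\ell)\ge0$ with all $\sigma_e\le n$ for which there is a $\mu$ satisfying two conditions:

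- $(\mu,w)\in n\Gamma$;
- for each $i$, some two points of $P(p)\cap(\mu+Z[\sigma])$ agree in their first $i-1$ coordinates and have difference $\ell_i$ in the $i$-th.

Since $\Gamma$ is a polytope, $\{(p,z):z\in\mathcal K(p)\}$ is a polyhedral cone with bounded fibers. At $p=(1,n,B,\psi n)$,

$$\Phi(t)=\max\Big\{\frac{\prod_i(1+\ell_i)}{N(w)}:\ z\in\mathcal K(p),\ \ \sigma_e^2\le t(w_e+t)\text{ for all }e\Big\}.\tag{9}$$

The cap $\sigma_e\le n$ loses nothing. Indeed, after cycles are cancelled, a flow between two points of $n\Delta$ carries at most $n$ on each edge.

**Step 2: subdividing the parameters.** Each basis of an inequality description of $\mathcal K(p)$ gives a candidate vertex that is linear in $p$. Its feasibility is decided by the signs of finitely many linear forms in $p$. Subdivide $\mathbb R^4_{\ge0}$ into relatively open simplicial cones on which all these signs are constant.

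Fix one such cone on which $\mathcal K(p)\neq\emptyset$, and write $p=\sum_l\tau_l\,p^l$, where the $p^l$ generate its rays. A candidate that is feasible in the cone is feasible at each $p^l$, by continuity. This gives one inclusion in

$$\mathcal K(p)=\sum\nolimits_l\tau_l\,\mathcal K(p^l),$$

and convexity gives the other.

Let $V_l$ be the vertex set of $\mathcal K(p^l)$, and treat these sets as disjoint. Then $\mathcal K(p)$ consists of the vectors $z=\sum_g\lambda_g\,g$ with $\lambda\ge0$ and $\sum_{g\in V_l}\lambda_g=\tau_l$ for each $l$.

**Step 3: logarithms.** Put $\theta_l=\log(1+\tau_l)$ and $s=\log t$. For a coordinate $\alpha$ of $z$ and a vector $u=(u_g)\ge0$, let $m_\alpha$ be the largest $u_g$ with $g_\alpha>0$, or $0$ if there is none. Let $f(\theta,s)$ be the value of the following program, or $-\infty$ if it is infeasible:

$$\begin{aligned}\text{maximize}\quad&\sum_im_{\ell_i}-\frac12\max_T\sum_{e\in T}m_{w_e}\\ \text{subject to}\quad&u\ge0,\qquad\max_{g\in V_l}u_g=\theta_l,\qquad2m_{\sigma_e}\le s+\max\{m_{w_e},s\}.\end{aligned}\tag{10}$$

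We pass between (9) and (10) as follows.

- Given $\lambda$, set $u_g=\log(1+\lambda_g)$, and raise the largest $u_g$ in each $V_l$ to $\theta_l$.
- Given $u$, set $\lambda_g=\exp(u_g)-1$, and rescale within each $V_l$, by a factor in $[1/\#V_l,1]$, so that the sum is $\tau_l$.

In both directions $\log(1+z_\alpha)=m_\alpha+O(1)$, because all $g$ are non-negative. The resulting $O(1)$ error in the last constraint is absorbed by adding a constant to $s$. Hence

$$\log\Phi(\exp s)\le f(\theta,s+C)+C,\qquad f(\theta,s)\le\log\Phi(\exp(s+C))+C.$$

So Theorem 2(i) remains true with $\exp f(\theta,\log t)$ in place of $\Phi(t)$.

**Step 4: the vertices.** Fix an ordering of the numbers $u_g$ and $s$. It determines every maximum in (10), including the spanning tree. So (10) becomes a bounded linear program whose objective has half-integer coefficients. In the variables $v_g=u_g-s$, every constraint has one of the forms

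$$v_g\le v_{g'},\qquad2v_g\le v_{g'},\qquad v_g\le0,\qquad v_g\ge0,\qquad v_g\ge-s,\qquad v_g=\theta_l-s .$$

At a vertex, join two variables if they share a tight constraint. Within a component, all variables are multiples of one another by powers of two with bounded exponents. Suppose that a component has no tight constraint of the last four forms. Then it can be scaled slightly up and down while staying feasible, so at a vertex all its variables are zero. Consequently, each $v_g$ equals $2^j$ times $0$, $-s$ or some $\theta_l-s$, where $j$ is a bounded integer.

Thus there are finitely many pairs $\nu$ of an ordering and a candidate vertex. For each of them, the objective is a linear form $h_\nu(\theta)+\gamma_\nu s$ with dyadic coefficients. The candidate is feasible exactly on a rational polyhedral cone $R_\nu\subseteq\{(\theta,s):s\ge0\}$. The value $f(\theta,s)$ is the largest of these forms over the $\nu$ with $(\theta,s)\in R_\nu$.

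For $\theta$ in the projection of $R_\nu$, let $s_\nu(\theta)$ be the least feasible $s$. It is a maximum of finitely many rational linear forms. Subdivide the $\theta$-space by rational hyperplanes so that, on each part, the set of available $\nu$ is fixed and each $s_\nu$ is linear.

In (2), the factor $t^{\gamma_\nu}$ is absorbed by $\exp(-\Theta(t))$. So $\nu$ contributes $\Theta(M_\nu)\exp(-\Theta(E_\nu))$, where $M_\nu=\exp h_\nu(\theta)$ and $E_\nu=\exp s_\nu(\theta)$. A maximum of boundedly many terms has the same order as their sum. ∎

### B.6 Proof of Theorem 5

The claim for semialgebraic $\Pi$ follows from Theorem 4(i). For finite $\Pi$ and fixed $B$ and $\psi$, the triple $(n,B,\psi)$ eventually stays in one region of Theorem 4(ii), and each $1+\tau_l$ is $\Theta(1)$ or $\Theta(n)$. Terms with unbounded $E_\nu$ are smaller than every power of $n$. The other terms are dyadic powers of $n$.

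For the converse, let $B=\psi=0$, and let the source and target polyhedra both equal a polyhedron $\mathcal H$. Then $\mathcal U=\mathcal H\cap\mathcal N_n$. Taking $\mathcal H=\mathbb R^q$ gives $r=0$.

Fix $d\ge1$, and call a set of $d+1$ outcomes a *block*. A block is *$h$-balanced* if its counts differ pairwise by at most $h$. By (7), for $h\ge1$ and $k$ uniform votes in a block, this has probability

$$\Theta\big(\min\{h/\sqrt{k+1},1\}^d\big).\tag{11}$$

**Finite $\Pi$.** Take disjoint blocks $0,\dots,j$, and let $\Pi$ consist of the uniform distributions on them. Let $k_i$ be the number of votes in block $i$, and put $k_{j+1}=0$. Let $\mathcal H$ require that $k_0\ge k_1+\dots+k_j$ and that each block $i$ is $(k_{i+1}+1)$-balanced.

The adversary chooses the $k_i$, and must take $k_0\ge n/2$. By (11), the probability is then $\Theta(\prod_i\rho_i^d)$, where $\rho_i=\min\{(k_{i+1}+1)/\sqrt{k_i+1},1\}$. By telescoping,

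$$\prod_{i=0}^j\rho_i\le\prod_{i=0}^j\Big(\frac{k_{i+1}+1}{\sqrt{k_i+1}}\Big)^{2^{i-j}}=(k_0+1)^{-2^{-j-1}} .$$

This order is attained by $k_i=\lceil n^{2^{-i}}\rceil$ for $1\le i\le j$. Hence $r=d/2^{j+1}$, which ranges over all positive dyadic rationals.

**Curved $\Pi$.** Let $0<s_0\le1/4$. Let $f:[0,s_0]\to[0,s_0]$ be continuous, convex and strictly increasing, with $f(0)=0$ and with $f(s)/s^2$ non-increasing. Take two blocks and one extra outcome $a$.

Let $\pi_s$ put mass $s$ on $a$, mass $f(s)$ uniformly on block $1$, and the rest uniformly on block $0$. Put $\Pi=\{\pi_s:0\le s\le s_0\}$. Let $\mathcal H$ require that block $0$ is $(x_a+1)$-balanced and that block $1$ is $1$-balanced. We claim that

$$L=\Theta(A^{-d/2}),\qquad\text{where } A=nf(n^{-1/2}).$$

Note that $\Omega(1)\le A\le n$. By (11), the probability of $\mathcal H$ has the order of

$$\mathbb E\Big[\min\{(x_a+1)/\sqrt{k_0+1},1\}^d\,(k_1+1)^{-d/2}\Big].$$

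If all voters use $s=n^{-1/2}$, then $x_a\ge\sqrt n/2$ and $k_1\le4A$ with constant probability. This proves the lower bound.

For the upper bound, let $\bar s$ be the average of the voters' parameters. Then $\mathbb Ex_a=n\bar s$, $\mathbb Ek_0\ge n/2$, and $\mathbb Ek_1\ge nf(\bar s)$ by convexity. For a sum $Y$ of independent Bernoulli variables and a fixed real $\gamma$, Chernoff bounds give $\mathbb E(1+Y)^\gamma=O((1+\mathbb EY)^\gamma)$. By the Cauchy–Schwarz inequality, the expectation above is therefore

$$O\Big(\min\{n^{-1/2}+\bar s\sqrt n,\,1\}^d\,(1+nf(\bar s))^{-d/2}\Big).$$

If $\bar s\ge n^{-1/2}$, this is $O(A^{-d/2})$. If $\bar s=\lambda n^{-1/2}$ with $\lambda<1$, then $nf(\bar s)\ge\lambda^2A$, and the bound is $O(n^{-d/2}+A^{-d/2})$. This proves the claim.

Taking $f(s)=s^\alpha$ with $1\le\alpha\le2$ gives $r=d(2-\alpha)/4$. This yields every real $r\ge0$, and $\Pi$ is semialgebraic when $r$ is rational.

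Finally, take $f(s)=s^{3/2+\frac1{10}\sin\log\log(1/s)}$. The logarithmic derivative $\phi=sf'/f$ lies in $[1.35,1.65]$, and $s^2f''/f=\phi(\phi-1)+O(1/\log(1/s))$. So $f$ is admissible for small $s_0$. For this $f$, the ratio $\log A/\log n$ oscillates between $1/5$ and $3/10$. ∎

## C Materials for Section 5

**Proof of Theorem 6.** CM implies MoV, and both are monotone in $B$. It therefore suffices to bound MoV from above and CM from below for integers $1\le B\le n^{1/4}$.

Let $s_a$ be the Borda score of alternative $a$ minus $3n/2$. Let $k$ be the number of voters of type $\pi^3$ or $\pi_{\mathrm{uni}}$. Each of them contributes at most $3/2$ in absolute value to each $s_a$. The other $n-k$ voters contribute deterministic and opposite amounts to $s_1$ and $s_2$. They contribute $\frac32Y$ to $s_3$ and $-\frac32Y$ to $s_4$, where $Y$ is a sum of $n-k$ independent fair signs.

**Upper bound.** Changing one vote changes a score difference by at most $6$. So MoV requires another alternative to be within $6B$ of the winner. We use the following consequence of the Berry–Esseen theorem. Take a sum of $h$ independent, bounded, non-constant variables whose laws come from a fixed finite set. It falls in a given interval of length $J\ge1$ with probability $O(J/\sqrt{h+1})$.

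Suppose $k\ge\sqrt n$. Every score difference is non-constant under both $\pi^3$ and $\pi_{\mathrm{uni}}$. Hence the probability is $O(B/\sqrt k)=O(B/n^{1/4})$.

Suppose $k<\sqrt n$. Every difference that involves $3$ or $4$ contains a non-zero multiple of $Y$, so these pairs contribute $O(B/\sqrt n)$. In the remaining case, $|s_1-s_2|\le6B$ and the winner is $1$ or $2$.

The event $|s_1-s_2|\le6B$ is independent of $Y$ and has probability $O(\min\{1,B/\sqrt{k+1}\})$. On this event, $\max\{s_1,s_2\}\le\frac32k+3B$, whereas $\max\{s_3,s_4\}\ge\frac32|Y|-\frac32k$. So we also need $|Y|\le2k+2B$, which has probability $O((k+B)/\sqrt n)$. The product of the two probabilities is

$$O\big((B\sqrt k+B)/\sqrt n\big)=O(B/n^{1/4}).$$

**Lower bound.** Choose $k\in[\sqrt n,\sqrt n+2]$ with $n-k$ even. Give $k$ voters the distribution $\pi^3$, and split the others equally between $\pi^1$ and $\pi^2$. Then $s_1+s_2=2k$, and $s_1-s_2$ is a sum of $k$ fair signs.

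Since $B\le\sqrt k$, the event $0\le s_1-s_2<2B$ has probability $\Omega(B/\sqrt k)=\Omega(B/n^{1/4})$. Independently, $|Y|\le k/3$ with probability $\Omega(1)$. When both events occur, $s_1\ge s_2\ge k-B$ and $s_3,s_4\le0$. So alternative $1$ wins.

Every voter of type $\pi^2$ prefers $2$ to $1$. Let $B$ of them report $2\succ3\succ4\succ1$. Then $s_1-s_2$ drops by $2B$ and becomes negative, $s_2$ does not decrease, and $s_3,s_4\le3B<k-B$. Alternative $2$ now wins, so the manipulation succeeds. ∎
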